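\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Jop}{\mathscr{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Linv}{\mathcal{L}}
\newcommand{\N}{\mathbb N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
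\raggedbottom

\title[A Non-Calkin Algebra from an Ultrafilter]{A Non-Calkin Banach Algebra from an Ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acuaviva and Acuaviva proved that some unital Banach algebra of density character $\cont=2^{\aleph_0}$, with a single non-zero proper closed two-sided ideal, is not a Calkin algebra, whether one divides by the compact or by the approximable operators. We give a short, elementary proof. To each free ultrafilter on $\N$ we attach an algebra, built from shifts on $\ell_1$, from which the ultrafilter can be read off. None of these $2^{\cont}$ algebras is the Calkin algebra of a nonseparable space, and at most $\cont$ of them are Calkin algebras of separable spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and organisation}\label{sec:introduction}

For a Banach space $X$, the algebra $\B(X)$ of bounded operators contains the closed ideal $\K(X)$ of compact operators and, inside it, the closure $\A(X)$ of the finite-rank operators. The quotient by either ideal is called the Calkin algebra of $X$, after Calkin's work on Hilbert space \cite{Calkin}. To cover both usages we write
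\begin{equation*}
    \Q(X)=\B(X)/\Jop(X),\qquad\text{where }\Jop=\A\text{ or }\Jop=\K.
\end{equation*}

The question of which unital Banach algebras have this form appears in Tarbard's thesis \cite[p.~134]{Tarbard}. Many do: the scalar field, by Argyros and Haydon \cite{AH}; $C(K)$ for each compact metric space $K$, by Motakis \cite{Motakis}; and $\ell_\infty$ and $H^\infty(\mathbb D)$, by a recent preprint of Liu and Shen \cite{LiuShen}.

In the other direction, Horv\'ath and Kania \cite{HK} used the pigeonhole principle to find algebras of density character $\cont$ which are not Calkin algebras of separable spaces. Acuaviva and Acuaviva \cite{Wild} then excluded all spaces, by means of topologically simple algebras that are too large to come from a separable space. In a second paper they reached density character $\cont$ and proved the following result \cite[Theorem~1.1]{AA}.

\begin{theorem}\label{thm:main}
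Some unital Banach algebra $A$ has all of the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item The density character of $A$ is $\cont$.
    \item Apart from $0$ and $A$, it has exactly one closed two-sided ideal.
    \item There is no Banach space $X$ for which $A$ is isomorphic, as a Banach algebra, to $\B(X)/\A(X)$ or to $\B(X)/\K(X)$.
\end{enumerate}
\end{theorem}

The proof in \cite{AA} takes a simple AF $C^*$-algebra from \cite{HK}, and so depends on the non-classification theorem of Farah and Katsura \cite{FK}. That algebra is placed as a corner in an algebra of infinite matrices, whose ideals are then determined. One must also lift idempotents, identify corners of Calkin algebras, and represent matrix units on a quotient by an invariant subspace. The proof below needs none of these steps. Besides the Hahn--Banach theorem and the existence of maximal ideals, it uses only the classical fact that there are $2^{\cont}$ free ultrafilters on $\N$.

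\subsection{Proof strategy and organisation}

Given a free ultrafilter $\U$, we form a simple Banach algebra $B_\U$ generated by contractions $s_j$ $(j\in\N)$ and $t_M$ $(M\subseteq\N,\ M\notin\U)$ with
\begin{equation*}
    t_Ms_j=\one_M(j)\,1,
\end{equation*}
where $\one_M$ is the indicator function of $M$. Simplicity is obtained by dividing by a maximal ideal. Adjoining a central element of square zero gives an algebra $A_\U$ with one non-trivial ideal.

The same generators deal with both kinds of space. First, the elements $s_j$ with $j\in M$ have a common left inverse exactly when $M\notin\U$. Hence, if $A_\U\cong\Q(X)$, then $\U$ is determined by $X$ and one sequence in $\Q(X)$. Separable spaces supply only $\cont$ such pairs. Second, if $X$ is nonseparable, then the generators yield a projection on $X$ with separable infinite-dimensional range. Its class cannot lie in a square-zero ideal, so it generates $\Q(X)$ as an ideal, and this makes $X$ separable.

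Counting Calkin algebras of separable spaces is the idea of \cite{HK}. The use of simple algebras with matrix-unit or shift relations to force a noncompact operator with separable range is due to \cite{Wild}, and Proposition~\ref{prop:obstruction} is a shortened variant of \cite[Proposition~4.3]{AA}; its last step goes back to Bessaga and Pe{\l}czy\'nski \cite{BP}. Relations of the above type are those of Leavitt \cite{Leavitt} and Cuntz \cite{Cuntz}; see \cite{Phillips} for their representations on $L_p$-spaces. What we add is the coding of an ultrafilter by common left inverses, which replaces the AF algebra, and the use of a square-zero ideal, which removes the need for corners.

Section~\ref{sec:preliminaries} contains the count for separable spaces, and Section~\ref{sec:obstruction} the obstruction for nonseparable ones. The algebras are constructed in Section~\ref{sec:algebra}, which ends with the proof of Theorem~\ref{thm:main}.

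\begin{remark}[Real scalars]
Our scalars are complex, but every argument below is valid word for word over $\mathbb R$. The real form of Theorem~\ref{thm:main} therefore needs no separate proof.
\end{remark}

\section{Notation and preliminary results}\label{sec:preliminaries}

Let $\N=\{1,2,\ldots\}$, and let $q\colon\B(X)\to\Q(X)$ be the quotient map. Isomorphisms of Banach algebras are linear, multiplicative and bounded in both directions. Ideals are two-sided and are not assumed to be closed. A non-zero unital algebra is \emph{simple} if it has no ideals other than $0$ and itself.

We use two standard facts. Every compact operator, and hence every member of $\Jop(X)$, has separable range. Also, by a theorem of Posp\'i\v sil, there are $2^{\cont}$ free ultrafilters on $\N$; see \cite[Theorem~7.6]{Jech}.

The following invariant will distinguish our algebras.

\begin{definition}
For a sequence $s=(s_j)_{j\in\N}$ in a unital algebra $R$, put
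\begin{equation*}
    \Linv(R,s)=\{M\subseteq\N:\text{some }a\in R\text{ satisfies }as_j=1\text{ for all }j\in M\}.
\end{equation*}
\end{definition}

If $\Phi\colon R\to R'$ is an isomorphism, then clearly $\Linv(R,s)=\Linv\bigl(R',(\Phi s_j)_{j\in\N}\bigr)$.

\begin{lemma}[Counting]\label{lem:counting}
At most $\cont$ families of subsets of $\N$ have the form $\Linv(\Q(X),s)$, where $X$ is a separable Banach space, $\Jop$ is $\A$ or $\K$, and $s$ is a sequence in $\Q(X)$.
\end{lemma}

\begin{proof}
Each separable Banach space is isometric to the closed span of a sequence in $\ell_\infty$. There are $\cont^{\aleph_0}=\cont$ such sequences, so it suffices to consider $\cont$ spaces $X$. An operator on $X$ is determined by its values on a countable dense set, whence
\begin{equation}\label{eq:cardinality}
    |\B(X)|\leq\cont^{\aleph_0}=\cont.
\end{equation}
Thus, for each $X$ and each of the two choices of $\Jop$, there are at most $\cont$ sequences in $\Q(X)$.
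\end{proof}

\section{The shift obstruction}\label{sec:obstruction}

On a nonseparable space, any countable family of compact operators is annihilated by a single non-zero functional. This turns relations and estimates in $\Q(X)$ into exact ones in $X^*$.

\begin{proposition}[A separable projection]\label{prop:obstruction}
Let $X$ be a nonseparable Banach space. Suppose that $(s_j)_{j\in\N}$ and $(t_j)_{j\in\N}$ are sequences in $\Q(X)$, and $C$ is a constant, such that
\begin{equation*}
    t_is_j=\delta_{ij}1,\qquad\norm{s_j}<C,\qquad\Bigl\|\sum_{j\in F}t_j\Bigr\|<C
\end{equation*}
for all $i,j\in\N$ and all finite $F\subseteq\N$. Then there is a bounded projection on $X$ whose range is separable and infinite-dimensional.
\end{proposition}

\begin{proof}
Lift each $s_j$ to an operator $S_j$, and each finite sum $\sum_{j\in F}t_j$ to an operator $T_F$, all of norm less than $C$. Write $T_j=T_{\{j\}}$. The countably many operators
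\begin{equation*}
    T_iS_j-\delta_{ij}I_X\qquad\text{and}\qquad T_F-\sum_{j\in F}T_j
\end{equation*}
lie in $\Jop(X)$, so the closed span of their ranges is separable and therefore not all of $X$. Take $\varphi\in X^*$ of norm one which vanishes on this span, and $x\in X$ with $\varphi(x)=1$. Put $f_j=\varphi\circ T_j$ and $x_j=S_jx$. Then $(x_j)_{j\in\N}$ is bounded, and
\begin{equation*}
    f_i(x_j)=\delta_{ij},\qquad\Bigl\|\sum_{j\in F}f_j\Bigr\|=\norm{\varphi\circ T_F}\leq C.
\end{equation*}
For $y\in X$, every finite subsum of $\sum_jf_j(y)$ thus has modulus at most $C\norm y$. Grouping terms by the signs of their real parts, and then of their imaginary parts, gives $\sum_j|f_j(y)|\leq4C\norm y$. Hence
\begin{equation*}
    Py=\sum_{j=1}^\infty f_j(y)x_j\qquad(y\in X)
\end{equation*}
defines a bounded operator. It maps into the closed span of the vectors $x_j$ and fixes each of them, so it is a projection onto that span. The $x_j$ are linearly independent because $f_i(x_j)=\delta_{ij}$.
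\end{proof}

\section{The one-ideal algebra}\label{sec:algebra}

Fix a bijection $\beta\colon\N\times\N\to\N$, and let $(e_n)_{n\in\N}$ be the unit vector basis of $\ell_1$. For $j\in\N$ and $M\subseteq\N$, define contractions $V_j$ and $W_M$ on $\ell_1$ by
\begin{equation*}
    V_je_n=e_{\beta(j,n)},\qquad W_Me_{\beta(i,n)}=\one_M(i)\,e_n\qquad(i,n\in\N).
\end{equation*}
Let $\U$ be a free ultrafilter on $\N$. Consider the closed unital subalgebra of $\B(\ell_1)$ generated by all $V_j$ and by those $W_M$ with $M\notin\U$. Choose a maximal ideal in it, and let $B_\U$ be the quotient. Maximal ideals of unital Banach algebras are closed, so $B_\U$ is a simple unital Banach algebra, with $\norm1=1$.

Denote the images of $V_j$ and $W_M$ in $B_\U$ by $s_j$ and $t_M$. Finite sets do not belong to $\U$, so we may put $t_j=t_{\{j\}}$. For $j\in\N$, $M\notin\U$ and finite $F\subseteq\N$, the definitions give
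\begin{equation}\label{eq:relations}
    t_Ms_j=\one_M(j)\,1,\qquad t_F=\sum_{i\in F}t_i,\qquad\norm{s_j}\leq1,\qquad\norm{t_M}\leq1.
\end{equation}

Now let $A_\U=B_\U\oplus B_\U\eps$ be the algebra of dual numbers over $B_\U$, that is,
\begin{equation*}
    (a+b\eps)(c+d\eps)=ac+(ad+bc)\eps,\qquad\norm{a+b\eps}=\norm a+\norm b.
\end{equation*}
This is a unital Banach algebra containing $B_\U$ isometrically, and $J=B_\U\eps$ is a closed ideal with $J^2=0$.

\begin{lemma}[Ideals and density]\label{lem:structure}
The only ideals of $A_\U$ are $0$, $J$ and $A_\U$. The density character of $A_\U$ is $\cont$.
\end{lemma}

\begin{proof}
Let $I$ be an ideal. Since $\{b\in B_\U:b\eps\in I\}$ is an ideal of the simple algebra $B_\U$, the intersection $I\cap J$ is $0$ or $J$. This settles the case $I\subseteq J$. Otherwise $I$ contains some $a+b\eps$ with $a\neq0$. Multiplying by $\eps$ gives $a\eps\in I$, so $J\subseteq I$. Then $a\in I$, and simplicity gives $1\in I$.

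By \eqref{eq:cardinality} for $X=\ell_1$, we have $|A_\U|\leq\cont$. On the other hand, $\U$ contains exactly one set from each complementary pair, so $\cont$ sets lie outside $\U$. If $L$ and $M$ are two of them and $j\in L\mathbin{\triangle}M$, then
\begin{equation*}
    \norm{t_L-t_M}\geq\norm{(t_L-t_M)s_j}=1.
\end{equation*}
No set of cardinality less than $\cont$ can therefore be dense.
\end{proof}

We next recover $\U$ from the sequence $s=(s_j)_{j\in\N}$. The choice of maximal ideal plays no role.

\begin{lemma}[Recovering the ultrafilter]\label{lem:recover}
We have
\begin{equation*}
    \Linv(A_\U,s)=\Linv(B_\U,s)=\{M\subseteq\N:M\notin\U\}.
\end{equation*}
\end{lemma}

\begin{proof}
The first equality holds because $(a+b\eps)s_j=1$ implies $as_j=1$. If $M\notin\U$, then $t_Ms_j=1$ for all $j\in M$, so $M\in\Linv(B_\U,s)$.

Let $M\in\U$, and assume that some $a\in B_\U$ satisfies $as_j=1$ for all $j\in M$. Choose a linear combination $p$ of words in the generators with $\norm{a-p}<1$. By \eqref{eq:relations}, every adjacent pair $t_Ls_i$ in a word may be replaced by $0$ or $1$. A word with no such pair is empty, or begins with some $s_i$, or ends with some $t_L$. We can therefore write
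\begin{equation*}
    p=\lambda1+\sum_{i=1}^ms_ib_i+\sum_{r=1}^nc_rt_{L_r},
\end{equation*}
where $\lambda$ is a scalar, $b_i,c_r\in B_\U$ and $L_r\notin\U$. As $\U$ is an ultrafilter, there is $j\in M\setminus(L_1\cup\dots\cup L_n)$. Take $k>\max\{j,m\}$. Then $t_ks_j$, all $t_ks_i$ with $i\leq m$, and all $t_{L_r}s_j$ vanish, so $t_kps_j=0$. Since $as_j=1$, it follows that
\begin{equation*}
    1=\norm{t_ks_k}=\norm{t_k(a-p)s_js_k}\leq\norm{a-p}<1,
\end{equation*}
which is absurd.
\end{proof}

It remains to choose the ultrafilter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are more than $\cont$ free ultrafilters on $\N$. We may thus pick one, $\U$, such that $\{M\subseteq\N:M\notin\U\}$ is not among the families counted in Lemma~\ref{lem:counting}. Put $A=A_\U$. Lemma~\ref{lem:structure} gives (i) and (ii).

For (iii), assume that $\Phi\colon A\to\Q(X)$ is an isomorphism, with $\Jop=\A$ or $\Jop=\K$. By Lemma~\ref{lem:recover},
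\begin{equation*}
    \Linv\bigl(\Q(X),(\Phi s_j)_{j\in\N}\bigr)=\{M\subseteq\N:M\notin\U\},
\end{equation*}
so our choice of $\U$ shows that $X$ is nonseparable.

By \eqref{eq:relations}, Proposition~\ref{prop:obstruction} applies to $(\Phi s_j)_{j\in\N}$ and $(\Phi t_j)_{j\in\N}$ with $C=\norm\Phi+1$. Let $P$ be the resulting projection. Having infinite rank, it is not compact, so $q(P)$ is a non-zero idempotent. Such an element cannot lie in $\Phi(J)$, because $J^2=0$. By Lemma~\ref{lem:structure}, the ideal generated algebraically by $q(P)$ is then all of $\Q(X)$. In other words,
\begin{equation*}
    I_X=\sum_{r=1}^nG_rPH_r+K
\end{equation*}
for some $G_r,H_r\in\B(X)$ and $K\in\Jop(X)$. Every term on the right has separable range. Hence $X$ is separable, a contradiction.
\end{proof}

\begin{remark}[A simple example]
The same proof applies to $B_\U$ in place of $A_\U$, with $J$ replaced by $0$. Thus, for all but at most $\cont$ free ultrafilters $\U$, the algebra $B_\U$ is a \emph{simple} unital Banach algebra of density character $\cont$ which is not a Calkin algebra in either sense.
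\end{remark}

\end{document}
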